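\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{{\rm i}}
\newcommand{\x}{{\bf x}}

\begin{document}

\title{Isoharmonic deformations and an explicit fundamental matrix\\ for constrained Schlesinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dragovi\'c and Shramchenko which solves the constrained Schlesinger system by means of a differential of the third kind on a family of hyperelliptic curves. We write a fundamental matrix of the associated Fuchsian system as a product of three elementary $2\times 2$ matrices and find its logarithmic derivative from Liouville's theorem. This one identity yields the constrained Schlesinger equations, the residue at infinity, and the equations of motion of the dependent branch points and of the pole. The proof covers real and complex families of any genus. It uses no Bell polynomials, Rauch formulas or theta functions.
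\end{abstract}

\tableofcontents

\section{Introduction}

Let us take $g+1$ disjoint intervals of the extended real line and a real point $y_0$ outside them, and let us move the endpoints and $y_0$ so that the harmonic measure of each interval, seen from $y_0$, stays the same. Dragovi\'c and Shramchenko \cite{DS} call such a motion an {\it isoharmonic deformation}. The supports of generalized Chebyshev polynomials of fixed degree and signature move in this way. On the hyperelliptic curve ramified over the endpoints, the condition means that a differential $\Omega$ of the third kind, with poles above $y_0$, has constant periods. Once three endpoints are placed at $0,1,\infty$, there are $g$ free endpoints $x_i$. The other $g-1$ endpoints $u_m$ and the point $y_0$ are functions of the free ones.

\smallskip

The main result of \cite{DS}, Theorem 2 there, builds from $\Omega$ a solution of the {\it constrained Schlesinger system} and gives the derivatives of $u_m$ and $y_0$. It is proved by checking the equations entry by entry, separately for dependent and independent branch points. This takes Rauch variational formulas and a long series of identities for Bell polynomials and rational functions. We know of no other proof.

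\smallskip

Our objective is to obtain the whole theorem without these calculations. The Bell polynomials enter \cite{DS} through a derivative of order $g-1$ in the formulas for the solution. On the curve $v^2=\prod(u-a)$, this derivative is simply the principal part of the function $r=v/(u-y_0)^g$ at a pole of $\Omega$. Let $h$ be this principal part plus a suitable constant, and let $\theta=\frac g2\int\Omega$. We show that
\begin{equation}
\label{Phi}
\Phi=\begin{pmatrix}1&0\\ h&1\end{pmatrix}
\begin{pmatrix}r^{-1/2}&0\\ 0&r^{1/2}\end{pmatrix}
\begin{pmatrix}\cosh\theta&\sinh\theta\\ \sinh\theta&\cosh\theta\end{pmatrix}
\end{equation}
is an isomonodromic fundamental matrix whose residue matrices are exactly those of \cite{DS}. Only the leading terms of $r$ and $\theta$ are needed at each branch point, so the argument is the same in every genus.

\smallskip

Let us indicate the origin of the ideas we use. Deriving deformation equations from a matrix with constant monodromy is the classical method of Schlesinger \cite{Sch}. For hyperelliptic curves and exponents $\pm\frac14$, such matrices were constructed in theta functions by Kitaev and Korotkin \cite{KK} and by Deift, Its, Kapaev and Zhou \cite{DIKZ}. Kuijlaars and Mo \cite{KM} solved the related model Riemann--Hilbert problem by exponentiating integrals of the third kind. These three works are the closest to ours in method. For the same mechanism in terms of direct images of rank one connections, see \cite{LPU,Machu}. The derivative of an Abelian integral with constant periods is single-valued, a fact which underlies the period preserving flows of Grinevich and Schmidt \cite{GS}. What we add is the closed form \eqref{Phi} and its identification with the solution of \cite{DS}. None of the results of these papers is used in the proof.

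\smallskip

The solution itself descends from Hitchin's work \cite{Hitchin} in genus one. An unconstrained analogue, built on $g$ distinct points of the curve, is given in \cite{DS15}. Triangular solutions of the constrained system are given in \cite{DS25}.

\medskip

{\bf Organization of the paper.}

\smallskip

Section \ref{sect_system} recalls the constrained Schlesinger system and reduces it to a linear problem. Section \ref{sect_curves} describes the curves and the differential $\Omega$. The theorem is stated in Section \ref{sect_theorem}. In Section \ref{sect_matrix} we compute the logarithmic derivative of \eqref{Phi}, and in Section \ref{sect_proof} we deduce the theorem.

\section{Constrained Schlesinger equations}
\label{sect_system}

Let $g\geq 2$, and let $\x=(x_1,\dots,x_g)$ range over a small ball $X$ in $\mathbb R^g$ or in $\mathbb C^g$. In the complex case, {\it smooth} will mean holomorphic. We write $\partial_i=\partial/\partial x_i$. Let $u_1,\dots,u_{g-1}$ be smooth functions on $X$ such that the $2g+1$ points of
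\[
B=\{0,1,x_1,\dots,x_g,u_1,\dots,u_{g-1}\}\subset\mathbb C
\]
are distinct. The {\it constrained Schlesinger system} for $2\times2$ matrices $A_a(\x)$, $a\in B$, is
\begin{equation}
\label{constrained}
\partial_iA_a=\sum_{b\in B\setminus\{a\}}\frac{[A_b,A_a]}{b-a}\,(\partial_ib-\partial_ia),\qquad a\in B,\quad 1\leq i\leq g.
\end{equation}
Here $\partial_ib$ equals $1$ for $b=x_i$, equals $\partial u_k/\partial x_i$ for $b=u_k$, and vanishes otherwise. In \cite{DS} the system is written as three groups of equations. They are the cases $a\notin\{x_i,u_1,\dots,u_{g-1}\}$, $a=u_m$ and $a=x_i$ of \eqref{constrained}.

Throughout, $d$ denotes the total differential in the variables $(u,\x)$, and $\partial_i$ is taken at fixed $u$. The following lemma is the usual compatibility calculation.

\begin{lemma}
\label{lemma_flat}
Suppose that, locally in $(u,\x)$, an invertible matrix $\Phi$, holomorphic in $u$ and smooth in $(u,\x)$, satisfies
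\begin{equation}
\label{Lax}
d\Phi\,\Phi^{-1}=\sum_{a\in B}A_a\,\frac{d(u-a)}{u-a}.
\end{equation}
Then the matrices $A_a$ satisfy \eqref{constrained}.
\end{lemma}

{\it Proof.} We have $\partial_u\Phi=A\Phi$ and $\partial_i\Phi=M_i\Phi$, with $A=\sum_a A_a/(u-a)$ and $M_i=-\sum_a(\partial_ia)A_a/(u-a)$. Equality of the mixed derivatives gives $\partial_iA-\partial_uM_i=[M_i,A]$, that is
\[
\sum_{a}\frac{\partial_iA_a}{u-a}=-\sum_{b\neq c}\frac{(\partial_ib)\,[A_b,A_c]}{(u-b)(u-c)}.
\]
The residue of this identity of rational functions at $u=a$ is \eqref{constrained}. $\Box$

\section{Hyperelliptic curves and the differential $\Omega$}
\label{sect_curves}

\subsection{$\mathcal T$-families}

Let $\mathcal H_\x$ be the compact curve of genus $g$ given by
\[
v^2=\prod_{a\in B}(u-a).
\]
Its ramification points are $P_a=(a,0)$, $a\in B$, and $P_\infty$. The hyperelliptic involution is denoted by $P\mapsto P^*$. Choose a canonical homology basis $\{{\bf a}_k,{\bf b}_k\}$ continuously in $\x$. Let $\omega=(\omega_1,\dots,\omega_g)^t$ be the holomorphic differentials with $\oint_{{\bf a}_j}\omega_k=\delta_{jk}$, and let $\mathbb B$ be the matrix of their ${\bf b}$-periods.

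\begin{definition}[\cite{DS}]
\label{def_T}
The curves $\mathcal H_\x$, together with a smooth section $Q_0(\x)\in\mathcal H_\x$ avoiding the ramification points, form a $\mathcal T$-family if
\begin{equation}
\label{Q0}
\int_{P_\infty}^{Q_0}\omega=\hat c_1+\mathbb B\hat c_2
\end{equation}
for constant vectors $\hat c_1,\hat c_2\in\mathbb C^g$ and a path which varies continuously with $\x$.
\end{definition}

Rational vectors $\hat c_1,\hat c_2$ occur for the Chebyshev dynamics, and real ones for general isoharmonic deformations. We put $y_0=u(Q_0)$.

\subsection{Differentials}

The value of a differential at a point means the value of its coefficient in the standard local parameter. This parameter is $u-y_0$ at $Q_0$, it is $\zeta=\sqrt{u-a}$ at $P_a$, and it is $\zeta=u^{-1/2}$ at $P_\infty$. The sign of the last root is fixed by $v\zeta^{2g+1}\to1$, in agreement with the formulas of \cite{DS}. For the holomorphic differential $\varphi=du/v$ we thus have
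\begin{equation}
\label{phi}
\varphi(Q_0)=\frac1{v(Q_0)},\qquad v=\frac{2\zeta}{\varphi(P_a)}\bigl(1+O(\zeta^2)\bigr)\quad\text{near }P_a.
\end{equation}

Let $W(P,Q)$ be the Riemann bidifferential \cite{Fay}. It is symmetric, and its only singularity is a double pole of biresidue $1$ on the diagonal. Its ${\bf a}$-periods vanish, and $\oint_{{\bf b}_k}W(\cdot,Q)=2\pi\ii\,\omega_k(Q)$. Like $\omega$, it depends holomorphically on the branch points. Following \cite{DS}, we set
\[
\Omega(P)=\int_{Q_0^*}^{Q_0}W(P,Q)-4\pi\ii\,\hat c_2^{\,t}\,\omega(P),
\]
where the contour is formed by the path in \eqref{Q0} and its image under the involution. This differential has simple poles at $Q_0$ and $Q_0^*$, with residues $1$ and $-1$, and no other poles.

\begin{lemma}
\label{lemma_Omega}
{\rm(i)} We have $\Omega=k(u)\varphi/(u-y_0)$, where $k$ is a nonzero polynomial of degree at most $g$ with coefficients smooth in $\x$. In particular, $\Omega$ is odd under the involution.

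{\rm(ii)} All integrals of $\Omega$ over closed contours lie in a countable group $\Gamma\subset\mathbb C$ independent of $\x$.
\end{lemma}

{\it Proof.} (i) The differential $v(Q_0)\varphi/(u-y_0)$ has the same poles and residues as $\Omega$. The difference of the two is holomorphic, hence a combination of $\varphi,u\varphi,\dots,u^{g-1}\varphi$. Smoothness is inherited from $W$, $\omega$ and $Q_0$.

(ii) The integral of $\omega$ along the contour from $Q_0^*$ to $Q_0$ is $2(\hat c_1+\mathbb B\hat c_2)$. Hence, modulo $2\pi\ii\mathbb Z^g$, the vector of ${\bf a}$-periods of $\Omega$ is $-4\pi\ii\hat c_2$, and that of its ${\bf b}$-periods is
\[
4\pi\ii(\hat c_1+\mathbb B\hat c_2)-4\pi\ii\,\mathbb B\hat c_2=4\pi\ii\hat c_1.
\]
We take for $\Gamma$ the group generated by $2\pi\ii$ and the components of $4\pi\ii\hat c_1$ and $4\pi\ii\hat c_2$. $\Box$

\section{Theorem 1: The solution of Dragovi\'c and Shramchenko}
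\label{sect_theorem}

Let us introduce the rational function
\begin{equation}
\label{h}
h(u)=\frac1{(g-1)!}\,\frac{\partial^{g-1}}{\partial y_0^{g-1}}\left\{\frac1{\varphi(Q_0)(u-y_0)}\right\}-\frac g2\,\Omega(P_\infty),
\end{equation}
where the branch points are held fixed in the differentiation. The next statement is Theorem 2 of \cite{DS}, including the extension to complex families in the remark which follows it there.

\begin{theorem}
\label{thm_main}
Let $(\mathcal H_\x,Q_0)$ be a $\mathcal T$-family, and let $t\neq0$ be a complex constant. For $a\in B$ put
\begin{gather*}
A_a^{12}=\frac t4\,\Omega(P_a)\varphi(P_a)(a-y_0)^g,\qquad \beta_a=A_a^{12}\,h(a),\\
A_a^{11}=-\frac14-\frac g{2t}\,\beta_a,\qquad A_a^{21}=-\frac{g\beta_a}{4t^2}\,\frac{t+g\beta_a}{A_a^{12}},
\end{gather*}
where $\beta_a/A_a^{12}$ is read as $h(a)$ if $A_a^{12}$ vanishes. Then the matrices
\[
A_a=\begin{pmatrix}A_a^{11}&A_a^{12}\\ A_a^{21}&-A_a^{11}\end{pmatrix}
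\]
have eigenvalues $\pm\frac14$, satisfy the constrained Schlesinger system \eqref{constrained}, and have the sum ${\rm diag}(-\frac14,\frac14)$. Moreover, the functions $A_{u_m}^{12}$ have no zeros, and
\begin{align}
\label{du}
\frac{\partial u_m}{\partial x_i}&=-\frac{A_{x_i}^{12}}{A_{u_m}^{12}}\,\frac{(u_m-y_0)^{g-1}\prod_{\alpha\neq m}(x_i-u_\alpha)}{(x_i-y_0)^{g-1}\prod_{\alpha\neq m}(u_m-u_\alpha)},\\
\label{dy}
\frac{\partial y_0}{\partial x_i}&=-\frac{A_{x_i}^{12}}{t}\,\frac{\prod_{\alpha=1}^{g-1}(x_i-u_\alpha)}{\varphi(Q_0)(x_i-y_0)^g\prod_{\alpha=1}^{g-1}(y_0-u_\alpha)}.
\end{align}
\end{theorem}

A change of $t$ conjugates all the $A_a$ by one constant diagonal matrix and does not affect \eqref{du} or \eqref{dy}. {\it We therefore take $t=g/2$ from now on.} Then $A_a^{11}=-\frac14-A_a^{12}h(a)$ and $A_a^{21}=-\frac12h(a)-A_a^{12}h(a)^2$. In matrix form,
\begin{equation}
\label{Aa}
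A_a=G(a)\begin{pmatrix}-\frac14&A_a^{12}\\ 0&\frac14\end{pmatrix}G(a)^{-1},\qquad G(u)=\begin{pmatrix}1&0\\ h(u)&1\end{pmatrix}.
\end{equation}

\section{The fundamental matrix}
\label{sect_matrix}

\subsection{Definition}

Near a point $(u,\x)$ with $u\notin B\cup\{y_0\}$, choose a point $P\in\mathcal H_\x$ above $u$, and a path to $P$ from any of the $2g+2$ ramification points. Both are to vary continuously, and the path is to avoid $Q_0$ and $Q_0^*$. Put
\[
r=\frac{v(P)}{(u-y_0)^g},\qquad \theta=\frac g2\int^P\Omega,
\]
choose a square root of $r$, and define $\Phi$ by \eqref{Phi}. With $\sigma_3={\rm diag}(1,-1)$ and $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, this reads $\Phi=G\,r^{-\sigma_3/2}e^{\theta\sigma_1}$. We have $\det\Phi=1$ and
\begin{equation}
\label{dPhi}
d\Phi\,\Phi^{-1}=dG\,G^{-1}+G\begin{pmatrix}-\dfrac{dr}{2r}&\dfrac{d\theta}{r}\\[3mm] r\,d\theta&\dfrac{dr}{2r}\end{pmatrix}G^{-1}.
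\end{equation}

\begin{lemma}
\label{lemma_single}
The form $d\Phi\,\Phi^{-1}$ does not depend on the choices made.
\end{lemma}

{\it Proof.} Applying the involution to $P$ and to the path changes the signs of both $r$ and $\theta$, which preserves \eqref{dPhi}. Changing only the path adds to $\theta$ a term $c=\frac g2\int_\gamma\Omega$, where $\gamma$ begins and ends at ramification points. Since $\Omega$ is odd, $c$ is $\frac g4$ times the integral of $\Omega$ over the closed contour $\gamma-\gamma^*$. By Lemma \ref{lemma_Omega}, $c$ is a continuous function of $\x$ with values in the countable set $\frac g4\Gamma$. So $c$ is constant, and $d\theta$ is unchanged. $\Box$

\subsection{The logarithmic derivative}

\begin{proposition}
\label{prop_main}
The matrix $\Phi$ satisfies \eqref{Lax} with the matrices $A_a$ of \eqref{Aa}, and $\sum_{a\in B} A_a=-\frac14\sigma_3$.
\end{proposition}

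{\it Proof.} Call a function {\it regular} if it is holomorphic in $u$ and smooth in $(u,\x)$, and a form regular if its coefficients are. By Lemma \ref{lemma_single}, $d\Phi\,\Phi^{-1}$ is single-valued and regular for $u\notin B\cup\{y_0\}$. At each of the remaining points we may compute it with any convenient choice of $\Phi$.

\smallskip

{\it The point $y_0$.} Take $P$ near $Q_0$, and regard $v$ as a function of $u$ there. By \eqref{phi} and the Leibniz rule, \eqref{h} becomes
\[
h(u)=\sum_{l=0}^{g-1}\frac{v^{(l)}(y_0)}{l!}\,(u-y_0)^{l-g}-\frac g2\,\Omega(P_\infty).
\]
The sum is the principal part of $r$, so $h-r$ and $(u-y_0)^g(h+r)$ are regular. The function $\theta-\frac g2\log(u-y_0)$ is regular as well, because $\Omega$ has residue $1$ at $Q_0$. Hence $r^{-1/2}e^{-\theta}$ and $(u-y_0)^{-g}r^{-1/2}e^{\theta}$ are regular. It follows that both columns
\[
\Phi\begin{pmatrix}1\\ \pm1\end{pmatrix}=r^{-1/2}e^{\pm\theta}\begin{pmatrix}1\\ h\pm r\end{pmatrix}
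\]
are regular. Since $\det\Phi=1$, the form $d\Phi\,\Phi^{-1}$ is regular at $u=y_0$.

\smallskip

Near a ramification point, finite or not, we integrate $\Omega$ along a short path from that point. Then $r$ and $\theta$ are both odd in the local parameter $\zeta$. Therefore
\[
\Phi=G\,N\,r^{-\sigma_3/2},\qquad\text{where}\quad N=\begin{pmatrix}\cosh\theta&r^{-1}\sinh\theta\\ r\sinh\theta&\cosh\theta\end{pmatrix}\quad\text{is even in }\zeta.
\]

\smallskip

{\it A point $a\in B$.} Here $\zeta^2=u-a$, and by \eqref{phi}
\[
r=\frac{2\zeta}{\varphi(P_a)(a-y_0)^g}\bigl(1+O(\zeta^2)\bigr),\qquad \theta=\frac g2\,\Omega(P_a)\,\zeta+O(\zeta^3).
\]
Thus $N$ is regular, and $N(a)=\left(\begin{smallmatrix}1&2A_a^{12}\\0&1\end{smallmatrix}\right)$ since $t=g/2$. So $\Phi=Y(u-a)^{-\sigma_3/4}$, where $Y=GN(r/\zeta)^{-\sigma_3/2}$ is regular and invertible. This gives
\[
d\Phi\,\Phi^{-1}=dY\,Y^{-1}-\frac14\,Y\sigma_3Y^{-1}\,\frac{d(u-a)}{u-a}.
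\]
We have $-\frac14N(a)\sigma_3N(a)^{-1}=\left(\begin{smallmatrix}-1/4&A_a^{12}\\0&1/4\end{smallmatrix}\right)$. By \eqref{Aa}, the value of $-\frac14Y\sigma_3Y^{-1}$ at $u=a$ is therefore $A_a$. Hence $d\Phi\,\Phi^{-1}-A_a\,d(u-a)/(u-a)$ is regular at $u=a$.

\smallskip

{\it The point at infinity.} Here $\zeta^2=1/u$, and
\[
r=\zeta^{-1}\bigl(1+O(\zeta^2)\bigr),\qquad \theta=\frac g2\,\Omega(P_\infty)\,\zeta+O(\zeta^3),\qquad h(\infty)=-\frac g2\,\Omega(P_\infty).
\]
Thus $N$ is regular in $1/u$, and $N(\infty)=G(\infty)^{-1}$. So $\Phi=Yu^{-\sigma_3/4}$, where $Y=GN(\zeta r)^{-\sigma_3/2}$ is regular in $1/u$ and equals $I$ at infinity for all $\x$. Consequently
\begin{equation}
\label{infty}
\partial_u\Phi\,\Phi^{-1}=-\frac{\sigma_3}{4u}+O(u^{-2}),\qquad \partial_i\Phi\,\Phi^{-1}=O(u^{-1}).
\end{equation}

\smallskip

We have shown that, in the difference of the two sides of \eqref{Lax}, the coefficients of $du$ and of each $dx_i$ are entire functions of $u$ vanishing at infinity. They are zero by Liouville's theorem. The first relation in \eqref{infty} now gives $\sum_aA_a=-\frac14\sigma_3$. $\Box$

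\section{Proof of Theorem \ref{thm_main}}
\label{sect_proof}

\subsection{Proof for the matrices $A_a$}

The eigenvalues of $A_a$ are seen from \eqref{Aa}. Proposition \ref{prop_main} gives the sum of the $A_a$ and, together with Lemma \ref{lemma_flat}, the system \eqref{constrained}.

\subsection{Proof for the derivatives of $u_m$ and $y_0$}

Since $G$ is lower triangular with unit diagonal, the $(12)$-entry of \eqref{dPhi} is $d\theta/r$. Comparing its $dx_i$-coefficient with that in \eqref{Lax}, we get
\begin{equation}
\label{entry}
\frac{A_{x_i}^{12}}{u-x_i}+\sum_{m=1}^{g-1}\frac{A_{u_m}^{12}\,\partial_iu_m}{u-u_m}=-\frac{\partial_i\theta}{r}.
\end{equation}
Put $U(u)=\prod_{\alpha=1}^{g-1}(u-u_\alpha)$. The left hand side is a polynomial of degree at most $g-1$ divided by $(u-x_i)U(u)$. Near $Q_0$ the function $\theta-t\log(u-y_0)$ is regular, so the right hand side is
\[
t\,\varphi(Q_0)\,(\partial_iy_0)\,(u-y_0)^{g-1}+O\bigl((u-y_0)^g\bigr).
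\]
Therefore both sides of \eqref{entry} are equal to
\[
\frac{\lambda_i\,(u-y_0)^{g-1}}{(u-x_i)U(u)},\qquad\text{where}\quad \lambda_i=t\,\varphi(Q_0)\,(y_0-x_i)\,U(y_0)\,\partial_iy_0.
\]
The residues at $x_i$ and at $u_m$ give
\begin{equation}
\label{residues}
A_{x_i}^{12}=\frac{\lambda_i\,(x_i-y_0)^{g-1}}{U(x_i)},\qquad A_{u_m}^{12}\,\partial_iu_m=\frac{\lambda_i\,(u_m-y_0)^{g-1}}{(u_m-x_i)\,U'(u_m)}.
\end{equation}
The first relation is \eqref{dy}.

Suppose that $A_{u_m}^{12}=0$ at some $\x$. Then \eqref{residues} gives $\lambda_i=0$, and so $A_{x_i}^{12}=0$, for every $i$. Hence the polynomial $k$ of Lemma \ref{lemma_Omega} vanishes at the $g+1$ points $u_m,x_1,\dots,x_g$, which is impossible. We may thus divide by $A_{u_m}^{12}$, and eliminating $\lambda_i$ from \eqref{residues} gives \eqref{du}. The proof of Theorem \ref{thm_main} is complete. $\Box$

\begin{remark}
{\rm Formula \eqref{Phi} also displays the monodromy. Continuation along a loop replaces $(r^{1/2},\theta)$ by $(\mu r^{1/2},\mu^2\theta+c)$, with $\mu^4=1$ and $c\in\frac g4\Gamma$. This multiplies $\Phi$ on the right by ${\rm diag}(\mu^{-1},\mu)\,e^{c\sigma_1}$. In an eigenbasis of $\sigma_1$ these matrices are diagonal or anti-diagonal, so the monodromy is of the type studied in \cite{KK,DIKZ}. If $\hat c_1$ and $\hat c_2$ are rational, as for the Chebyshev dynamics, then $e^c$ takes finitely many values and the monodromy group is finite.}
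\end{remark}

\end{document}
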